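\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}

\begin{document}
\title[Compact manifolds with parallel Weyl tensor]
{Ricci-recurrence and local homogeneity of compact manifolds with parallel Weyl tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C50, 53C30, 53B30}
\keywords{Parallel Weyl tensor, Riemannian extension, Ricci-recurrent metric, solvmanifold}

\begin{abstract}
We construct compact essentially conformally symmetric manifolds which are not Ricci-recurrent in every dimension $n\geq5$, answering a question of Derdzinski and Roter. We also construct locally homogeneous ones in every even dimension $n\geq6$, and rank-one ones whose canonical codimension-one foliation has dense leaves.
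\end{abstract}

\maketitle

\section{Introduction}

A pseudo-Riemannian manifold $(M,g)$ of dimension $n\geq4$ is \emph{essentially conformally symmetric}, or \emph{ECS}, if its Weyl tensor satisfies
\[
\nabla W=0
\]
although $g$ is neither locally conformally flat nor locally symmetric. It is \emph{Ricci-recurrent} if the Ricci tensor $\rho$ and $\nabla_X\rho$ are linearly dependent for every tangent vector $X$.

ECS metrics exist in all dimensions $n\geq4$ \cite{Roter} and are always indefinite \cite{DR77}. Each carries a null parallel distribution $\D$, found by Olszak \cite{Olszak}, whose dimension is one or two and is called the \emph{rank}. Derdzinski and Roter determined the local structure \cite{DR-Tohoku,DR-local}. Metrics of rank one are Ricci-recurrent plane waves. Metrics of rank two are built from Riemannian extensions of projectively flat surfaces, and only a narrow class of them is Ricci-recurrent.

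Much less is known about compact ECS manifolds. The first ones were found in dimensions $5,8,11,\dots$ \cite{DR-compact}, and Derdzinski and Terek later reached every dimension $n\geq5$ \cite{DT-new}. They also found locally homogeneous examples in all odd dimensions $n\geq5$ \cite{DT-hom}; these have rank two \cite{DT-corr}. All of these manifolds are quotients of plane waves. On the structural side, a compact rank-one ECS manifold which is not locally homogeneous is, up to a double covering, a bundle over the circle whose fibres are the leaves of $\D^\perp$ \cite{DT-top}. A compact rank-one ECS manifold whose Weyl tensor is generic is geodesically complete and not locally homogeneous \cite{DT-metric}. See \cite{Terek} for a survey and \cite{RR} for recent work on the Ricci-recurrent case. These papers leave the following problems open.

\begin{enumerate}
\item[(A)] Is every compact ECS manifold Ricci-recurrent? This was asked by Derdzinski and Roter in 2007 \cite[Section 7]{DR-global}.
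\item[(B)] Are there compact ECS manifolds of even dimension which are locally homogeneous, or dilational? See the introduction of \cite{DT-hom}.
\item[(C)] Does the fibration theorem of \cite{DT-top} also hold for locally homogeneous manifolds of rank one? See item (v) in the introduction of \cite{Terek}.
\end{enumerate}

We solve all three. The method shares its use of deformed Riemannian extensions with the construction of Bach-flat solitons by Calvi\~no-Louzao, Garc\'ia-R\'io, Guti\'errez-Rodr\'iguez and V\'azquez-Lorenzo \cite{CGGV}. They perturb a Riemannian extension by the square of a one-form and by a free tensor $\Phi$. Nilpotency keeps the soliton equation linear in $\Phi$, and the square makes it solvable for data that would otherwise be obstructed. We use a similar perturbation for $\nabla W=0$, allowing a conformal factor. On a torus the resulting linear equation for $\Phi$ has an integral obstruction, and the square of the contact form of the Heisenberg group cancels it. Remark \ref{re:source} gives the exact relation to the metrics of \cite{CGGV}.

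Theorem \ref{th:A} answers (A) in the negative. It gives compact, geodesically complete ECS manifolds which are not Ricci-recurrent, in every signature $(p,q)$ with $p,q\geq2$ and $p+q\geq5$. The condition $p,q\geq2$ cannot be dropped, since Lorentzian ECS metrics have rank one. Theorem \ref{th:B} answers (B) in the affirmative for every even $n\geq6$. It also gives compact ECS manifolds of rank one which are locally homogeneous and incomplete, for every $n\geq8$, so the genericity hypothesis of \cite{DT-metric} is needed. Theorem \ref{th:C} answers (C) in the negative: all leaves of $\D^\perp$ can be dense. Dimension four is not treated here.

Section \ref{se:prelim} collects notation and some coordinate identities. Section \ref{se:local} contains the curvature computation on which all examples rest. Problems (A), (B) and (C) occupy Sections \ref{se:A}, \ref{se:B} and \ref{se:C}. Section \ref{se:examples} presents a six-manifold that answers (A) and (B) at once, and a five-manifold that does not fibre over the circle.

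\section{Preliminaries}\label{se:prelim}

We write $\xi\circ\eta=\frac12(\xi\otimes\eta+\eta\otimes\xi)$. The tensors $R$ and $W$ are of type $(0,4)$, with the sign that makes $R_{1212}$ positive on a round sphere.

The distribution $\D$ consists of the vectors dual to the one-forms $\xi$ such that
\begin{equation}\label{eq:olszak}
\xi\wedge W(X,Y,\cdot,\cdot)=0\quad\text{for all }X,Y.
\end{equation}
On a Ricci-recurrent ECS manifold the Ricci operator takes values in a flat, parallel, null line bundle. The manifold is \emph{dilational} if this line bundle has infinite holonomy \cite{Terek}.

\subsection{Riemannian extensions}
Let $(M,g_0)$ be flat. We call functions $x^1,\dots,x^d$ a \emph{null system} if their differentials are parallel, linearly independent, and satisfy $g_0^{-1}(dx^i,dx^j)=0$ for all $i,j$. Locally they extend to coordinates $(x^i,u_i,w^a)$ in which
\[
g_0=2\,dx^i\circ du_i+h,
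\]
where $h$ is a constant scalar product in the variables $w^a$. Let $\Phi=\Phi_{ij}\,dx^i\circ dx^j$ be a symmetric tensor whose coefficients depend only on $x^1,\dots,x^d$. Then $g_0+\Phi$ has the same signature as $g_0$. It is locally the product of $h$ and a deformed Riemannian extension \cite{PW} of the flat connection on $\R^d$. The following facts are standard.

\begin{lemma}\label{le:extension}
For the metric $g_0+\Phi$, the forms $dx^i$ are parallel, null and mutually orthogonal. The only possibly nonzero curvature components are those along the variables $x^i$, namely
\begin{equation}\label{eq:R}
R_{ijkl}=\tfrac12\bigl(\partial_j\partial_k\Phi_{il}+\partial_i\partial_l\Phi_{jk}
-\partial_i\partial_k\Phi_{jl}-\partial_j\partial_l\Phi_{ik}\bigr).
\end{equation}
In particular $g_0+\Phi$ is Ricci-flat.
\end{lemma}

\begin{proof}
The gradient of $x^k$ is $\partial_{u_k}$. Hence the only nonzero covariant derivatives of coordinate fields are
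\[
\nabla_{\partial_i}\partial_j=\tfrac12\sum_k(\partial_i\Phi_{jk}+\partial_j\Phi_{ik}-\partial_k\Phi_{ij})\,\partial_{u_k}.
\]
So the $dx^i$ are parallel and the quadratic terms of the curvature vanish, which gives \eqref{eq:R}. All contractions of $R$ vanish because the $dx^i$ span a totally null subspace.
\end{proof}

\subsection{The Heisenberg group and some flat metrics}
Let $H$ be $\R^3$ with the product
\[
(a,b,c)\cdot(x,y,z)=(x+a,\;y+b,\;z+c+ay-bx).
\]
The forms $dx$, $dy$ and
\[
\theta=dz+\alpha,\qquad \alpha=y\,dx-x\,dy,
\]
are left-invariant. The integer points form a cocompact lattice $H(\Z)$. The automorphism $(x,y,z)\mapsto(\lambda x,\mu y,\lambda\mu z)$ multiplies $\theta$ by $\lambda\mu$. For any function $f$,
\begin{equation}\label{eq:alpha}
\alpha\circ df=dx\circ d(yf)-dy\circ d(xf).
\end{equation}

The next three identities are checked by expanding their right-hand sides. Each exhibits Cartesian coordinates for the metric on its left. Here $t>0$, and $h$ is a constant scalar product in a vector variable $w$.
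\begin{gather}
2\,dt\circ du+t^2h(dw,dw)
=2\,dt\circ d\bigl(u-\tfrac t2h(w,w)\bigr)+h\bigl(d(tw),d(tw)\bigr),\label{eq:flat1}\\
2\,dt\circ\theta+4t\,dx\circ dy=2\,dt\circ d(z-xy)+4\,dx\circ d(ty),\label{eq:flat2}\\
\begin{aligned}
&dx\circ dx^*+dy\circ dy^*+\theta\circ dz^*\\
&\qquad=dx\circ d(x^*+yz^*)+dy\circ d(y^*-xz^*)+dz\circ dz^*.
\end{aligned}\label{eq:flat3}
\end{gather}

\section{Conformal Riemannian extensions with parallel Weyl tensor}\label{se:local}

Subscripts on scalar functions denote partial derivatives. When $d=2$ we put
\[
L\Phi=\partial_2\partial_2\Phi_{11}-2\,\partial_1\partial_2\Phi_{12}+\partial_1\partial_1\Phi_{22}.
\]

\begin{proposition}\label{pr:local}
Let $x^1,\dots,x^d$ be a null system on a flat manifold $(M,g_0)$ of dimension $n\geq4$. Let $\Phi$ be as above, let $\varphi$ be a positive function of $x^1,\dots,x^d$, and set
\begin{equation}\label{eq:g}
g=\varphi^{-2}(g_0+\Phi).
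\end{equation}
The Ricci tensor of $g$ satisfies
\begin{equation}\label{eq:rho}
\rho=\frac{n-2}{\varphi}\,\varphi_{ij}\,dx^i\otimes dx^j,\qquad
\nabla\rho=\frac{n-2}{2\varphi^2}\,(\varphi^2)_{ijk}\,dx^i\otimes dx^j\otimes dx^k.
\end{equation}
\begin{enumerate}
\item[(i)] Suppose that $d=2$, that $L\Phi=c\,\varphi^{-4}$ for a constant $c\neq0$, and that the third derivatives of $\varphi^2$ do not all vanish identically. Then $g$ is ECS of rank two. Ricci-recurrence fails at each point where $\det(\varphi_{ij})\neq0$ and some $(\varphi^2)_{ijk}\neq0$.
\item[(ii)] Suppose that $t=x^1$ is positive and
\[
\varphi=t^\beta,\qquad \Phi=t^{2-4\beta}A,\qquad \beta\notin\{0,\tfrac14,\tfrac12,1\},
\]
where $A=\sum_{a,b\geq2}A_{ab}\,dx^a\circ dx^b$ is nonzero and has constant coefficients. Then $g$ is ECS and Ricci-recurrent. Its rank is two if $\operatorname{rank}A=1$, and one otherwise. The form $d(t^{1-2\beta})$ is parallel, and $g$ is geodesically incomplete.
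\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{le:extension}, with respect to the Ricci-flat metric $g_0+\Phi$ the function $\varphi$ is harmonic, has null gradient, and has Hessian $\varphi_{ij}\,dx^i\otimes dx^j$. The formulas for a conformal change then give the expression for $\rho$, together with
\begin{equation}\label{eq:conf}
W=\varphi^{-2}R,\qquad
\nabla dx^i=\varphi^{-1}(d\varphi\otimes dx^i+dx^i\otimes d\varphi),
\end{equation}
where $R$ is the tensor \eqref{eq:R}. Thus
\[
\nabla_k\rho_{ij}=\partial_k\rho_{ij}+\varphi^{-1}(2\varphi_k\rho_{ij}+\varphi_i\rho_{kj}+\varphi_j\rho_{ik}),
\]
which yields the second formula in \eqref{eq:rho}. For $\omega=dx^i\wedge dx^j$, equation \eqref{eq:conf} gives
\[
\nabla_X\omega=\varphi^{-1}\bigl(3\,d\varphi(X)\,\omega-\iota_X(d\varphi\wedge\omega)\bigr).
\]
Therefore $\varphi^{-3}\omega$ is parallel whenever $d\varphi\wedge\omega=0$.

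In case (i), the form $\Omega=\varphi^{-3}dx^1\wedge dx^2$ is parallel. Since $R_{1212}=-\frac12L\Phi$, we have $W=-\frac c2\,\Omega\otimes\Omega$, which is parallel and nonzero. By \eqref{eq:rho} the metric is not locally symmetric, and by \eqref{eq:olszak} its rank is two. Suppose that $\nabla\rho=\eta\otimes\rho\neq0$ at a point. As $\nabla\rho$ is totally symmetric, $\eta\wedge\rho(X,\cdot)=0$ for all $X$, so $\rho$ has rank one there. This proves the last assertion of (i).

In case (ii), the forms $\Omega^a=\varphi^{-3}dt\wedge dx^a$, $a\geq2$, are parallel and linearly independent. By \eqref{eq:R} and \eqref{eq:conf},
\[
W=-(1-2\beta)(1-4\beta)\sum_{a,b\geq2}A_{ab}\,\Omega^a\otimes\Omega^b,
\]
which is parallel and nonzero. By \eqref{eq:rho}, $\rho$ and $\nabla\rho$ are nowhere zero multiples of $dt\otimes dt$ and $dt\otimes dt\otimes dt$. The two-forms $W(X,Y,\cdot,\cdot)$ span the space of all $dt\wedge A(Z,\cdot)$, so the claim about the rank follows from \eqref{eq:olszak}. Finally, $\varphi^{-2}dt$ is parallel by \eqref{eq:conf}. Along a geodesic transverse to the levels of $t$, the positive function $t^{1-2\beta}$ is therefore affine and nonconstant, so this geodesic is incomplete.
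\end{proof}

\begin{remark}
Locally these metrics are not new: they belong to the families of \cite{DR-Tohoku} in case (i) and of \cite{Roter} in case (ii). We use the form \eqref{eq:g} because it makes cocompact groups of isometries easy to see.
\end{remark}

\section{Compact ECS manifolds which are not Ricci-recurrent}\label{se:A}

If $\Phi$ is a periodic tensor on $\R^2$, then $L\Phi$ has mean zero, so $L\Phi=c\,\varphi^{-4}$ forces $c=0$. Adding $\theta\circ\theta$ to the metric removes this obstruction.

\begin{theorem}\label{th:A}
Let $p,q\geq2$ and $n=p+q\geq5$. For every nonconstant positive smooth function $\varphi$ on $\R^2/\Z^2$, the compact manifold
\[
M=(H(\Z)\backslash H)\times T^{n-3}
\]
carries a geodesically complete ECS metric of rank two and signature $(p,q)$ whose Ricci tensor is the pullback of $(n-2)\varphi^{-1}\operatorname{Hes}_\varphi$. For
\begin{equation}\label{eq:phi}
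\varphi(x,y)=3+\cos2\pi x+\cos2\pi y
\end{equation}
this metric is not Ricci-recurrent on any nonempty open set.
\end{theorem}

\begin{proof}
Let $(u,v,w)\in\R\times\R\times\R^{n-5}$ be linear coordinates on the universal cover of $T^{n-3}=\R^{n-3}/\Z^{n-3}$. Choose $\varepsilon=\pm1$ and a constant scalar product $h$ in $w$ so that $\varepsilon\,dz\circ dz+h$ has signature $(p-2,q-2)$. Define $c\neq0$ by
\[
c\int_{\R^2/\Z^2}\varphi^{-4}\,dx\,dy=6\varepsilon.
\]
The right-hand side of
\begin{equation}\label{eq:poisson}
\psi_{xx}+\psi_{yy}=c\,\varphi^{-4}-6\varepsilon
\end{equation}
has mean zero. Hence there is a unique smooth solution $\psi$ on $\R^2/\Z^2$ with mean zero. Put $\delta=dx\circ dx+dy\circ dy$ and
\begin{equation}\label{eq:gA}
g=\varphi^{-2}\bigl(2\,dx\circ du+2\,dy\circ dv+\varepsilon\,\theta\circ\theta+\psi\,\delta+h\bigr).
\end{equation}
This tensor is built from left-invariant forms and periodic functions, so it descends to $M$.

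On the universal cover, \eqref{eq:alpha} with $f=z$ shows that $g=\varphi^{-2}(g_0+\Phi)$, where
\begin{align*}
g_0&=2\,dx\circ d(u+\varepsilon yz)+2\,dy\circ d(v-\varepsilon xz)+\varepsilon\,dz\circ dz+h,\\
\Phi&=\varepsilon\,\alpha\circ\alpha+\psi\,\delta.
\end{align*}
The metric $g_0$ is flat of signature $(p,q)$, and $x,y$ is a null system. The $11$, $12$ and $22$ components of $\alpha\circ\alpha$ are $y^2$, $-xy$ and $x^2$, so $L(\alpha\circ\alpha)=6$. By \eqref{eq:poisson}, $L\Phi=c\,\varphi^{-4}$. Being periodic and nonconstant, $\varphi^2$ is not a polynomial. Proposition \ref{pr:local}(i) shows that $g$ is ECS of rank two, with the stated Ricci tensor.

For the function \eqref{eq:phi}, $\det(\varphi_{ij})$ and the tensor of third derivatives of $\varphi^2$ are real-analytic and not identically zero. Both are therefore nonzero on a dense open set, and Ricci-recurrence fails there.

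It remains to prove completeness. On the universal cover the geodesic flow has Hamiltonian $E=\frac12\varphi^2Q$, where, in terms of the conjugate momenta $\xi_x,\xi_y,\dots$,
\[
Q=2\xi_u(\xi_x-y\xi_z)+2\xi_v(\xi_y+x\xi_z)-\psi(\xi_u^2+\xi_v^2)+\varepsilon\xi_z^2+h^{-1}(\xi_w,\xi_w).
\]
The quantities $E,\xi_u,\xi_v,\xi_z,\xi_w$ are constant along a geodesic. Hence $\dot x=\varphi^2\xi_u$ and $\dot y=\varphi^2\xi_v$ are bounded. So is
\[
\dot\xi_x=-2E\varphi^{-1}\varphi_x-\varphi^2\xi_v\xi_z+\tfrac12\varphi^2\psi_x(\xi_u^2+\xi_v^2),
\]
and likewise $\dot\xi_y$. Thus $x$, $y$ and all momenta are bounded on bounded time intervals. The remaining velocities are continuous functions of these, so the trajectory cannot leave every compact set in finite time.
\end{proof}

\begin{remark}\label{re:source}
Take $n=5$, $\varepsilon=1$, $\varphi=1$ and $\psi=0$ in \eqref{eq:gA}. Since
\[
\alpha\circ\alpha=3y^2\,dx\circ dx+dy\circ d(x^2y)-2\,dx\circ d(xy^2),
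\]
a further change of $u$ and $v$ turns the metric into
\[
2\,dx\circ dU+2\,dV\circ dy+3y^2\,dx\circ dx+dz\circ dz.
\]
Regard $(x,V)$ as base coordinates and $(U,y)$ as fibre coordinates on $T^*\R^2$. The third term is then $\iota T\circ\iota T$ in the notation of \cite{CGGV}, with $T\partial_x=\sqrt3\,\partial_V$ and $T\partial_V=0$. So this is the nilpotent Riemannian extension of the flat plane from \cite[Section 7.1]{CGGV}, multiplied by a line. The metrics \eqref{eq:gA} are conformal to periodic deformations of it.
\end{remark}

\section{Locally homogeneous compact ECS manifolds}\label{se:B}

We now look for metrics \eqref{eq:g} that are invariant under a simply transitive solvable group. As in \cite{DR-compact,DT-hom}, compact quotients arise when one element of the group acts on the translations by an integer matrix.

\begin{theorem}\label{th:B}
There are compact, locally homogeneous, dilational and geodesically incomplete ECS manifolds
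\begin{enumerate}
\item[(i)] of rank two, in every dimension $n\geq5$ with $n\neq8$;
\item[(ii)] of rank one, in every dimension $n\geq8$.
\end{enumerate}
In particular such manifolds exist in every even dimension $n\geq6$.
\end{theorem}

For odd $n$, assertion (i) is due to Derdzinski and Terek \cite{DT-hom}.

\begin{proof}
Let $j$ be an integer with
\begin{equation}\label{eq:j}
j\geq2,\qquad n\geq3j-1,\qquad n\neq4j.
\end{equation}
On $(0,\infty)\times\R^{n-1}$, with coordinates $t,y^1,\dots,y^{n-1}$, put
\begin{gather*}
g_0=2\,dt\circ dy^j+t^2\sum_{i=1}^{j-1}dy^i\circ dy^{j-i}+\sum_{i=j+1}^{n-1}dy^i\circ dy^{n+j-i},\\
\varphi=t^{j/n},\qquad \Phi=t^{2-4j/n}\,dy^{j+1}\circ dy^{2j-1}.
\end{gather*}
By \eqref{eq:flat1}, $g_0$ is flat, and $dt$ and the $dy^a$ with $a>j$ are parallel. The form $dt$ is null and orthogonal to these $dy^a$. For $a,b>j$, the forms $dy^a$ and $dy^b$ are orthogonal unless $a+b=n+j$. Since $2(2j-1)<n+j$, the functions $t,y^{j+1},y^{2j-1}$ form a null system, the last two being the same function if $j=2$.

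By \eqref{eq:j}, $\beta=j/n$ lies in $(0,\frac12)$ and differs from $\frac14$. Proposition \ref{pr:local}(ii) shows that $g=\varphi^{-2}(g_0+\Phi)$ is an incomplete ECS metric. Its rank is two if $j=2$ and one if $j\geq3$.

The translations in $y$ are isometries. The map
\[
F_s:\quad t\mapsto e^{ns}t,\qquad y^i\mapsto e^{(2i-n)s}y^i
\]
multiplies each of $g_0$, $\Phi$ and $\varphi^2$ by $e^{2js}$, so it is an isometry too. Together they form a simply transitive group $G=\R\ltimes\R^{n-1}$.

Choose $s>0$ with $e^s+e^{-s}=3$. The set of exponents $2i-n$ is symmetric about zero. So $F_s$ acts on $\R^{n-1}$ as a direct sum of blocks $\operatorname{diag}(e^{ks},e^{-ks})$ with $k$ a positive integer, and of one block $(1)$ if $n$ is even. Each $2\times2$ block is conjugate to a power of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Hence $F_s$ preserves a lattice $\Lambda\subset\R^{n-1}$, and $\Gamma=\langle F_s\rangle\ltimes\Lambda$ is a cocompact lattice in $G$. The quotient $\Gamma\backslash G$ is compact and locally homogeneous. It is dilational because $F_s$ multiplies the parallel form $d(t^{1-2\beta})$ by $e^{(n-2j)s}>1$.

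For (i) take $j=2$. For (ii) take $j=3$ if $n\neq12$, and $j=4$ if $n=12$.
\end{proof}

\section{Rank-one ECS manifolds with dense leaves}\label{se:C}

In the rank-one examples above, $\Gamma$ rescales $t$ by a cyclic group, and the leaves of $\D^\perp$ are tori. To rescale $t$ by a dense group we use two independent units of a number field. We also replace the translations by a product of Galois conjugate Heisenberg groups with an abelian group. This last device is familiar from the Borel--Smale example of an Anosov automorphism of a nilmanifold \cite{Smale}.

\begin{theorem}\label{th:C}
For every integer $m\geq7$ there is a compact locally homogeneous ECS manifold of rank one and dimension $n=9m$ in which every leaf of $\D^\perp$ is dense. On no finite covering of it are the leaves of $\D^\perp$ the fibres of a bundle over the circle.
\end{theorem}

\begin{proof}
\emph{Step 1: weights.} All lists below are counted with multiplicity. Let $\mathcal C$ consist of $\pm(1,0)$, $\pm(0,1)$, $\pm(2,2)$ and $m-6$ copies of $(0,0)$. Define lists of $3m$ and $9m$ vectors by
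\[
\mathcal M=\mathcal C+\{(0,0),(0,\pm2)\},\qquad
\mathcal W=\mathcal M+\{(0,0),(\pm2,0)\}.
\]
Let $\Sigma$ be the group of order four generated by $(k,l)\mapsto(l,k)$ and $(k,l)\mapsto(-k,-l)$. Since $\mathcal W=\mathcal C+\{0,\pm2\}^2$, the list $\mathcal W$ is $\Sigma$-invariant. We introduce one coordinate for each entry of $\mathcal W$ and call that entry its \emph{weight}.

The list $\mathcal M$ contains $(0,0)$, $\pm(1,0)$ and $\pm(2,0)$. These five entries contribute fifteen weights $(k,0)$ to $\mathcal W$, with
\[
k=-4,-3,-2,-2,-1,-1,0,0,0,1,1,2,2,3,4.
\]
We name the corresponding coordinates as follows, listing $k$ below each:
\[
\begin{array}{ccc|ccc|ccc|ccc|ccc}
t&r&r^*&x_1&y_1&z_1&x_2&y_2&z_2&x^*&y^*&z^*&v_1&v_2&v_3\\ \hline
0&0&2&-3&2&-1&3&-2&1&-1&4&1&0&-4&-2
\end{array}
\]
Let $\mathcal M'$ be the rest of $\mathcal M$. For each entry $\mu$ of $\mathcal M'$ we have coordinates $a_\mu,b_\mu,c_\mu$, of weights $\mu-(2,0)$, $\mu$ and $\mu+(2,0)$. Fix an involution of the entries of $\mathcal M'$ that sends each vector to its negative, and write it as $\mu\mapsto-\mu$.

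The list $\mathcal M'$ contains $\pm(0,1)$, $\pm(0,2)$, $\pm(0,3)$ and $\pm(1,2)$. Fix one entry for each of these vectors and put
\[
(x_3,y_3,z_3)=(b_{(0,-3)},b_{(0,2)},b_{(0,-1)}),\quad
(x_4,y_4,z_4)=(b_{(0,3)},b_{(0,-2)},b_{(0,1)}).
\]
Regard each $(x_i,y_i,z_i)$, $1\leq i\leq4$, as the coordinates of a copy of $H$, with contact form $\theta_i$. In each copy the weight of $z_i$ is the sum of those of $x_i$ and $y_i$. The group $\Sigma$ permutes the four triples of weights simply transitively. The coordinates other than $t$ and $r$ are now coordinates on the group $N=H^4\times\R^{n-14}$, and we work on
\[
\widetilde M=(0,\infty)\times\R\times N,\qquad t\in(0,\infty),\quad r\in\R.
\]

\smallskip
\emph{Step 2: the metric.} Put $\vartheta_\mu=db_\mu$, except that $\vartheta_\mu=\theta_3$ if $b_\mu=z_3$ and $\vartheta_\mu=\theta_4$ if $b_\mu=z_4$. Define
\begin{align*}
g_0={}&2\,dt\circ\theta_1+4t\,dx_1\circ dy_1+2\,dr\circ dr^*
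+t^2(2\,dv_1\circ dv_2+dv_3\circ dv_3)\\
&+2\,(dx_2\circ dx^*+dy_2\circ dy^*+\theta_2\circ dz^*)\\
&+\sum_{\mu\in\mathcal M'}\bigl(2\,\vartheta_\mu\circ dc_{-\mu}+t^2\,da_\mu\circ da_{-\mu}\bigr),
\end{align*}
and
\[
\varphi=t^{1/3},\qquad \Phi=t^{2/3}\,db_{(1,2)}\circ db_{(-1,-2)}.
\]
Apply \eqref{eq:flat3} to the second, third and fourth copies of $H$. For the last two, the starred variables are the corresponding $c_{-\mu}$. Then apply \eqref{eq:flat2} to the first copy. Finally apply \eqref{eq:flat1}, with $u=z_1-x_1y_1$, to the terms containing $t^2$. This puts $g_0$ in Cartesian form without changing $t$, $b_{(1,2)}$ or $b_{(-1,-2)}$, and shows that these three functions form a null system.

By Proposition \ref{pr:local}(ii) with $\beta=\frac13$, the metric $g=\varphi^{-2}(g_0+\Phi)$ is ECS of rank one. The leaves of $\D^\perp$ in $\widetilde M$ are the level sets of $t$.

\smallskip
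\emph{Step 3: isometries.} The left translations of $N$ preserve $g$. Let $(s,s')\in\R^2$ act by
\[
t\mapsto e^{3s}t,\qquad r\mapsto r+s',
\]
and by multiplying each coordinate of $N$ of weight $(k,l)$ by $e^{ks+ls'}$. On $N$ this is an automorphism, and it scales $\theta_i$ as it scales $z_i$. Every term of $g_0$ is multiplied by $e^{2s}$, and so are $\Phi$ and $\varphi^2$. Hence $G=\R^2\ltimes N$ acts simply transitively on $\widetilde M$ by isometries.

\smallskip
\emph{Step 4: a lattice.} Let $K=\Q(\sqrt2,\sqrt3)$, $\eta_1=3+2\sqrt2$ and $\eta_2=2+\sqrt3$. Consider the lattice $\Lambda_0\subset\R^2$ of points
\[
(s,s')=(i\log\eta_1+j\log\eta_2,\;i\log\eta_1-j\log\eta_2),\qquad i,j\in\Z.
\]
Such a point multiplies a coordinate of $N$ of weight $w=(k,l)$ by the unit
\[
e_w=\eta_1^{\,i(k+l)}\eta_2^{\,j(k-l)}\in K.
\]
The Galois group of $K$ inverts $\eta_1$ and $\eta_2$ independently. We may therefore identify it with $\Sigma$ in such a way that $\sigma(e_w)=e_{\sigma w}$ for all $\sigma\in\Sigma$.

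Embed the group $H(\mathcal O_K)$ of points with coordinates in the ring of integers $\mathcal O_K$ into $H^4$ by the four real embeddings of $K$. As $\mathcal O_K$ is a lattice in $\R^4$, the image is a cocompact lattice in $H^4$. It is $\Lambda_0$-invariant, because $\Lambda_0$ acts on it by multiplying the three coordinates by the units $e_{(-3,0)}$, $e_{(2,0)}$ and $e_{(-1,0)}$.

The weights of the factor $\R^{n-14}$ form a $\Sigma$-invariant list, which we split into orbits. For the orbit of $w$, let $K_w\subset K$ be the field fixed by the stabilizer of $w$. Then $e_w$ is a unit of $K_w$, and the real embeddings of $K_w$ are indexed by the orbit. They map $\mathcal O_{K_w}$ onto a $\Lambda_0$-invariant lattice in the corresponding coordinate subspace.

The product of these lattices is a $\Lambda_0$-invariant cocompact lattice $\Lambda\subset N$. Thus $\Gamma=\Lambda_0\ltimes\Lambda$ is a cocompact lattice in $G$, and $M=\Gamma\backslash\widetilde M$ is a compact locally homogeneous ECS manifold of rank one.

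\smallskip
\emph{Step 5: the leaves.} A number that is a power of both $\eta_1$ and $\eta_2$ is a positive unit in $\Q(\sqrt2)\cap\Q(\sqrt3)=\Q$, and so equals $1$. Hence $\log\eta_1/\log\eta_2$ is irrational. The factors $(\eta_1^i\eta_2^j)^3$ by which $\Gamma$ multiplies $t$ are therefore dense in $(0,\infty)$. It follows that the $\Gamma$-orbit of every level set of $t$ is dense in $\widetilde M$, so every leaf of $\D^\perp$ is dense in $M$. In particular no leaf is compact, in $M$ or in any finite covering of $M$.
\end{proof}

\section{Examples}\label{se:examples}

\subsection{A locally homogeneous example which is not Ricci-recurrent}
The metrics of Theorem \ref{th:A} given by \eqref{eq:phi} are not locally homogeneous, since the rank of $\rho$ varies. Those of Theorem \ref{th:B} are Ricci-recurrent. In dimension six a single metric answers both (A) and (B). Let $\mathrm{Sol}=\R\ltimes\R^2$, where $s$ acts by $\operatorname{diag}(e^s,e^{-s})$.

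\begin{proposition}\label{pr:sol}
The group $\mathrm{Sol}\times\mathrm{Sol}$ carries left-invariant ECS metrics of signatures $(4,2)$, $(3,3)$ and $(2,4)$ which are nowhere Ricci-recurrent. They descend to compact quotients.
\end{proposition}

\begin{proof}
For $x,y>0$, $(u,v,z,w)\in\R^4$ and $\varepsilon_1,\varepsilon_2=\pm1$, put
\begin{gather*}
g_0=2\,dx\circ du+\varepsilon_1x^2\,dz\circ dz+2\,dy\circ dv+\varepsilon_2y^2\,dw\circ dw,\\
\varphi=(xy)^{1/3},\qquad \Phi=2\varphi^{-1}dx\circ dy.
\end{gather*}
Two applications of \eqref{eq:flat1} show that $g_0$ is flat and that $x,y$ is a null system. We have
\[
L\Phi=-2\,\partial_x\partial_y(xy)^{-1/3}=-\tfrac29\,\varphi^{-4},\qquad
\det(\varphi_{ij})=\tfrac1{27}\,\varphi^{-4},
\]
and $(\varphi^2)_{xxx}$ vanishes nowhere. By Proposition \ref{pr:local}(i), $g=\varphi^{-2}(g_0+\Phi)$ is ECS and nowhere Ricci-recurrent.

The translations in $(u,v,z,w)$ are isometries. So are the maps
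\[
(x,y,u,w,v,z)\mapsto(e^{s+2s'}x,\;e^{2s+s'}y,\;e^{s}u,\;e^{-s}w,\;e^{s'}v,\;e^{-s'}z),
\]
which multiply $g_0$, $\Phi$ and $\varphi^2$ by $e^{2s+2s'}$. Together they form a simply transitive group isomorphic to $\mathrm{Sol}\times\mathrm{Sol}$. Each factor has a cocompact lattice, as in the proof of Theorem \ref{th:B}.
\end{proof}

\subsection{An example which does not fibre over the circle}
The compact ECS manifolds of \cite{DR-compact,DT-new,DT-hom} are all bundles over the circle. Our last example shows that the fibration theorem of \cite{DT-top} does not extend to rank two, even as a purely topological statement.

\begin{proposition}\label{pr:betti}
There is a compact five-dimensional ECS manifold, not locally homogeneous, whose connected coverings of degree at most two all have first Betti number zero. None of them fibres over the circle.
\end{proposition}

\begin{proof}
Take the metric \eqref{eq:gA} on $H\times\R^2$, with $\varphi$ as in \eqref{eq:phi}, and let $\Gamma=H(\Z)\times\Z^2$. The function $\varphi$ is invariant under $(x,y)\mapsto(-y,x)$, and so is $\psi$, by uniqueness in \eqref{eq:poisson}. Hence
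\[
J(x,y,z,u,v)=(-y,\;x,\;z+\tfrac14,\;-v,\;u)
\]
is an isometry. It normalizes $\Gamma$, and $J^4\in\Gamma$.

Suppose that $\gamma J^2$ fixes $(x,y,z,u,v)$, where $\gamma\in\Gamma$ has $H$-component $(a,b,c)$. The first two coordinates give $a=2x$ and $b=2y$. The third then gives $c+\frac12=0$, which is impossible. So $J$ generates a free action of $\Z/4\Z$ on $\Gamma\backslash(H\times\R^2)$. The quotient is a compact ECS manifold, not locally homogeneous, with fundamental group $\langle\Gamma,J\rangle$.

Let $\Gamma'$ be a subgroup of index at most two in this group, and let $f\colon\Gamma'\to\R$ be a homomorphism. On $\Gamma\cap\Gamma'$, which has finite index in $\Gamma$, the map $f$ is a linear function of the coordinates $x,y,u,v$. Now $J^2\in\Gamma'$, and conjugation by $J^2$ reverses the signs of these coordinates while preserving $f$. Hence $f$ vanishes on a subgroup of finite index, and so $f=0$.
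\end{proof}

\end{document}
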